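# A short proof of Zelenko's theorem on the fundamental form of a rank 2 distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelenko attached to a generic rank 2 distribution on an $n$-manifold a homogeneous rational function of degree 4, the fundamental form. His theorem says that this function is an explicitly computable polynomial for $n=5$, and is generically not a polynomial for $n>5$. We give an elementary, self-contained proof. The invariants come from one Gram determinant, and non-polynomiality follows from an example in which the form equals $\mathrm{const}/r^4$ along a line. The proof also avoids a faulty step in the arXiv version of the original argument.

## 1. The theorem

### Jacobi curves

Let $D$ be a smooth rank 2 distribution on an $n$-manifold $M$, with $n\ge5$ and $\dim D^2=3$. Put
$$m=n-3,\qquad k=m^2 .$$
Given a local basis $X_1,X_2$ of $D$, set $X_3=[X_1,X_2]$, $X_4=[X_1,X_3]$, $X_5=[X_2,X_3]$, and $u_i(\lambda)=\lambda(X_i)$ for $\lambda\in T^*M$. Let
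$$N=(D^2)^\perp\setminus(D^3)^\perp=\{u_1=u_2=u_3=0,\ (u_4,u_5)\ne0\}.$$
On $N$ we have the projection $\pi$ to $M$, the Liouville form $\theta$, the form $\sigma=-d\theta$ and the Euler field $e$.

Let $\vec u_i$ be the Hamiltonian lift of $X_i$. It differentiates the function $\lambda(Y)$ to $\lambda([X_i,Y])$. The kernel of $\sigma$ on $TN$ consists of the combinations of $\vec u_1,\vec u_2,\vec u_3$ tangent to $N$, so it is spanned by
$$h=u_4\vec u_2-u_5\vec u_1 .$$
Define
$$W=\ker\theta/\langle h,e\rangle,\qquad J=\pi_*^{-1}(D)/\langle h,e\rangle .$$
Since $i_e\sigma=-\theta$, the bundle $W$ is symplectic of rank $2m$. Its subbundle $J$ has rank $m$. The flow $\varphi_t$ of $h$ preserves $\theta$, and $[e,h]=h$, so the flow acts symplectically on $W$. The *reduced Jacobi curve* of $\lambda\in N$ is
$$\Lambda(t)=(\varphi_t)_*^{-1}J_{\varphi_t\lambda}\subset W_\lambda .$$
We pull back functions and sections of $W$ along the orbit in the same way. Differentiation in $t$, written as a prime, is then $h$ on functions and $[h,\cdot\,]$ on sections.

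### The invariants

For a smooth basis $E_1(t),\dots,E_m(t)$ of $\Lambda(t)$, put
$$\Delta(s,t)=\det\big(E_1(s),\dots,E_m(s),E_1(t),\dots,E_m(t)\big),\qquad F(s,t)=\frac{\Delta(s,t)}{(t-s)^k}.$$
Another basis or volume form multiplies $\Delta$ by a nonvanishing function of $s$ times one of $t$. This affects none of the definitions below. If $\Lambda(t)$ is the graph of a matrix $S_t$, we may take $\Delta=\det(S_t-S_s)$.

The *weight* at $s$ is the order of vanishing of $\Delta(s,\cdot)$ at $s$. Let $\mathcal R\subset N$ be the set of $\lambda$ whose Jacobi curve has constant finite weight near $t=0$, and let $\mathcal R_q=\mathcal R\cap T_q^*M$. For $\lambda\in\mathcal R$, Lemma 2 shows that $F$ is smooth and nonzero near $(0,0)$. Put
$$g=\partial_s\partial_t\log|F|,\qquad \rho(t)=g(t,t),\qquad A(t)=\tfrac12(\partial_s^2g)(t,t)-\tfrac3{5k}\rho^2-\tfrac3{20}\rho''. \tag{1}$$
Evaluation at $t=0$ makes $\rho$ and $A$ functions on $\mathcal R$. They are the *Ricci curvature* and the *fundamental form* of [Z1, §2.1].

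Where $A\neq0$, the *projective Ricci curvature* $\rho_D$ is the Ricci curvature in a parameter for which $|A|=1$. The *second fundamental form* is
$$C=\rho A^2-\tfrac k{24}AA''+\tfrac{3k}{64}(A')^2 .$$

**Theorem (Zelenko).**

**(a)** *The weight on $\mathcal R$ is $k$, and $\mathcal R_q$ is Zariski open in $(D^2)^\perp(q)$. If $\mathcal R_q\ne\emptyset$, then $\rho,A,C$ are homogeneous rational functions on $(D^2)^\perp(q)$, of degrees $2,4,10$. A change of basis of $D$ with determinant $d$ multiplies $A$ by $d^8$ and $C$ by $d^{20}$. The function $\rho_D$ is independent of the basis and equals $C/|A|^{5/2}$.*

**(b)** *Let $n=5$ and let the growth vector be $(2,3,5)$. Then $\mathcal R=N$. Let $\varepsilon$ be a vertical field with $u_5\,\varepsilon(u_4)-u_4\,\varepsilon(u_5)=1$. There are functions $a,b$ such that*
$$\varepsilon^{(4)}=b\,\varepsilon+a'\varepsilon'+a\,\varepsilon''\quad\text{in }W, \tag{2}$$
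*and*
$$\rho=-\tfrac2{15}a,\qquad 35A=b+\tfrac9{100}a^2-\tfrac3{10}a''. \tag{3}$$
*The functions $\rho,A,C$ are polynomial on each fibre. Moreover, $A$ induces a quartic polynomial on $D(q)$ that is independent of all choices.*

**(c)** *Let $n>5$. For a generic germ of $D$ at $q$, the set $\mathcal R_q$ is nonempty and $A$ is not a polynomial on $(D^2)^\perp(q)$.*

As in [Z1], "generic" means that a jet of fixed finite order lies in a certain nonempty Zariski open set.

### Previous work and what is new

The statement combines Theorems 2, 3 and 5 of [Z1] with the construction in its §2. Throughout, numbering refers to the arXiv version.

The original proof rests on the theory of Agrachev and Zelenko [AZ1]. Zelenko later found a simpler moving frame for rank one curves [Z3]. The invariants have also been recast as Wilczynski invariants of projective curves [AZ2, DZ1, DZ2]. For $n=5$, Cartan's quartic is $-35$ times the quartic in (b) [Z2]. Day and Zelenko [DaZ] proved that $\mathcal R_q\neq\emptyset$ at generic points of every bracket generating $D$ with $\dim D^3=5$. I know of no argument for (c) other than the one in [Z1].

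The new contribution is the proof, which uses none of these results.

- In (a), an integral formula for $\Delta$ replaces the weight theory of [AZ1]. One identity, (6), gives the invariance of $A$.
- In (b), four Taylor coefficients of $\Delta$ give (3). We need no derivative curve, canonical Darboux frame or Wilczynski theory.
- In (c), an exact example and one finite difference replace the analysis of weight jumps, the complexification, and the comparison of the zero sets of two polynomials. Section 6 explains why the weight jump argument is not valid as written.

The field $\varepsilon$, equation (2), and the idea of deducing genericity from one example come from [Z1]. Identity (6) is suggested by the link between the Schwarzian derivative and Lorentz metrics on pairs of points [KS, DO].

## 2. The determinant $\Delta$

For a vector $V$ with $\pi_*V=v_1X_1+v_2X_2$, put $\ell(V)=u_4v_1+u_5v_2$. Since $\ell(h)=\ell(e)=0$, this defines a nowhere vanishing linear form on $J$.

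**Lemma 1.** *For sections $U,V$ of $J$, we have $\sigma(U,V)=0$ and $\sigma(U',V)=\ell(U)\ell(V)$.*

*Proof.* Represent $U,V$ as combinations of vertical fields and lifts of $X_1,X_2$. Since $\pi_*h=u_4X_2-u_5X_1$, the Leibniz rule gives
$$\pi_*[U,V]\in D^2,\qquad \pi_*[h,U]\equiv-\ell(U)X_3 \pmod D,$$
$$\pi_*[[h,U],V]\equiv\ell(U)(v_1X_4+v_2X_5)\pmod{D^2}.$$
For fields $Y,Z$ in $\ker\theta$ we have $\sigma(Y,Z)=\theta([Y,Z])$. As $\theta$ kills $\pi_*^{-1}(D^2)$, both claims follow. ∎

Thus $\Lambda(t)$ is Lagrangian, and its velocity is the square of a linear form. In suitable symplectic coordinates it is locally the graph of a symmetric matrix $S_t$ with $S'=ff^T$, for a smooth curve $f$ in $\mathbb R^m$. Hence $\Delta$ is a Gram determinant:
$$\Delta(s,t)=\det\int_s^t f(x)f(x)^T\,dx . \tag{4}$$

**Lemma 2.** *The function $F$ is smooth and symmetric. We have $\lambda\in\mathcal R$ if and only if $F(0,0)\ne0$, and the weight is then $k$.*

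*Proof.* Symmetry holds because $\Delta(t,s)=(-1)^m\Delta(s,t)$. Expanding determinants in (4) gives Andréief's identity
$$\Delta(s,t)=\frac1{m!}\int_s^t\!\!\cdots\!\int_s^t\det\big(f(x_1),\dots,f(x_m)\big)^2\,dx_1\cdots dx_m .$$
Taking divided differences of the columns, we write the inner determinant as $\Phi(x)\prod_{i<j}(x_j-x_i)$. Here $\Phi$ is smooth, and $\Phi(t,\dots,t)$ is a positive constant times the Wronskian $\operatorname{Wr}f(t)$.

The substitution $x_i=s+(t-s)y_i$ extracts the factor $(t-s)^{m+m(m-1)}=(t-s)^k$. So $F$ is smooth, and $F(t,t)$ is a positive constant times $(\operatorname{Wr}f(t))^2$. The weight at $t$ is therefore at least $k$, with equality exactly when $F(t,t)\ne0$.

If the weight exceeds $k$ on a whole interval, the Wronskian vanishes there. The components of $f$ are then linearly dependent on a subinterval. On that subinterval $\Delta\equiv0$, so the weight is infinite. ∎

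Use the coordinates $c=(s+t)/2$ and $\tau=t-s$, in which $\partial_s\partial_t=\frac14\partial_c^2-\partial_\tau^2$. By symmetry,
$$\log|F|=L_0(c)+L_2(c)\tau^2+L_4(c)\tau^4+O(\tau^6),\qquad g=\rho(c)+\gamma(c)\tau^2+O(\tau^4).$$
The definitions (1) become
$$\rho=\tfrac14L_0''-2L_2,\qquad \gamma=\tfrac14L_2''-12L_4,\qquad A=\gamma-\tfrac1{40}\rho''-\tfrac3{5k}\rho^2 . \tag{5}$$

**Lemma 3.** *The reparametrized curve $\Lambda\circ\psi$ has invariants*
$$\tilde A=(\psi')^4\,A\circ\psi,\qquad \tilde\rho=(\psi')^2\,\rho\circ\psi+\frac k6\left(\frac{\psi'''}{\psi'}-\frac32\Big(\frac{\psi''}{\psi'}\Big)^2\right).$$

*Proof.* Put $G=\partial_s\partial_t\log|\Delta|=k/\tau^2+g$. Then
$$\log G=\log\frac k{\tau^2}+\frac\rho k\tau^2+\Big(\frac\gamma k-\frac{\rho^2}{2k^2}\Big)\tau^4+O(\tau^6),$$
with a smooth remainder. Applying $\frac14\partial_c^2-\partial_\tau^2$ and using (5), we get
$$G+\tfrac k2\,\partial_s\partial_t\log G=-5A(c)\,\tau^2+O(\tau^4). \tag{6}$$
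Under reparametrization, $G$ becomes $\psi'(s)\psi'(t)\,G(\psi(s),\psi(t))$. Hence $\partial_s\partial_t\log G$ transforms in the same way. Comparing leading terms in (6) gives the rule for $A$.

The new $F$ is $F(\psi(s),\psi(t))$ times the $k$-th power of
$$\frac{\psi(t)-\psi(s)}{t-s}=\psi'(c)+\tfrac1{24}\psi'''(c)\tau^2+O(\tau^4).$$
The first formula of (5), applied to this factor, gives the rule for $\rho$. ∎

## 3. Proof of (a)

**Invariance.** A change of basis of $D$ multiplies $\pi_*h=u_4X_2-u_5X_1$, and hence $h$, by $d^2$. This only reparametrizes the Jacobi curve. By Lemma 3, $A$ is multiplied by $d^8$.

The same lemma shows that the parameters with $|A|=1$ are the functions $\psi(t)$ with $\psi'=\pm|A|^{1/4}$. It also shows that they all give the same $\rho_D$, and that
$$\rho=|A|^{1/2}\rho_D+\frac k6\Big(\frac{A''}{4A}-\frac{9(A')^2}{32A^2}\Big).$$
Thus $\rho_D=C/|A|^{5/2}$. This gives the factor $d^{20}$ for $C$ where $A\ne0$. Where $A=0$, that factor follows from $C=\frac{3k}{64}(A')^2$.

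**Homogeneity.** For $\mu\neq0$ we have $\varphi_t(\mu\lambda)=\mu\varphi_{\mu t}(\lambda)$. So the Jacobi curve of $\mu\lambda$ is linearly isomorphic to $t\mapsto\Lambda(\mu t)$. Lemma 3 gives the degrees $2$, $4$ and $10$.

**Rationality.** We work on $\{u_4\neq0\}$. Interchanging $X_1$ and $X_2$ leaves $h$ unchanged and handles $\{u_5\ne0\}$.

Choose a local frame $X_1,X_2,X_3,Y_1,\dots,Y_m$ of $M$ with $Y_1=X_4$. Use the fibre coordinates $p_j=\lambda(Y_j)$, so that $p_1=u_4$, and lift the frame by keeping $p$ constant. Let $\mathcal O$ be the algebra generated by $p_1,\dots,p_m$, by $1/p_1$, and by the structure functions of the frame together with their iterated derivatives along it. The field
$$h=u_4X_2-u_5X_1+\sum_j\lambda\big(u_4[X_2,Y_j]-u_5[X_1,Y_j]\big)\,\partial_{p_j}$$
has coefficients in $\mathcal O$. The bundle $W$ has the frame
$$X_1,\ \partial_{p_2},\dots,\partial_{p_m};\qquad X_3,\quad p_1Y_j-p_jY_1\ \ (2\le j\le m), \tag{7}$$
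whose first $m$ members span $J$. Reduction modulo $h,e$ eliminates $X_2$ and $\partial_{p_1}$, and requires division only by $p_1$. Hence differentiation preserves both $\mathcal O$ and the $\mathcal O$-span of (7). Also, $\sigma$ takes values in $\mathcal O$ on this span.

Compute $\Delta$ using (7). All its Taylor coefficients at $(0,0)$ lie in $\mathcal O$, and hence so do those of $F$. Put $Q=F(0,0)\in\mathcal O$. Lemma 2 and (1) give
$$\mathcal R\cap\{p_1\neq0\}=\{Q\neq0\},\qquad \rho,\,A,\,C\in\mathcal O[1/Q]. \tag{8}$$
Restricting to a fibre proves (a). ∎

Note that this procedure expresses $Q$ and $A$ through the generators of $\mathcal O$ by formulas that depend only on $n$.

## 4. Proof of (b)

**The equation.** The condition on $\varepsilon$ determines it modulo $e$. So it defines a nowhere vanishing section of $J$, represented on the two charts by
$$-u_4^{-1}\partial_{u_5}\qquad\text{and}\qquad u_5^{-1}\partial_{u_4}. \tag{9}$$
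We have $\pi_*[h,\varepsilon]=\varepsilon(u_5)X_1-\varepsilon(u_4)X_2$. Thus $\varepsilon'\in J$ and $\ell(\varepsilon')=-1$, while $\ell(\varepsilon)=0$. Hence $\varepsilon,\varepsilon'$ is a frame of $J$.

Write $\sigma_{ij}=\sigma(\varepsilon^{(i)},\varepsilon^{(j)})$, so that $\sigma_{ij}'=\sigma_{i+1,j}+\sigma_{i,j+1}$. Lemma 1 gives $\sigma_{10}=0$ and $\sigma_{21}=1$. Differentiating these repeatedly, we find
$$\sigma_{20}=\sigma_{31}=\sigma_{40}=0,\qquad\sigma_{30}=-1,\qquad\sigma_{41}=\sigma_{23},\qquad\sigma_{42}=-\sigma_{23}' .$$
The matrix $(\sigma_{ij})_{0\le i,j\le3}$ is therefore nonsingular, so $\varepsilon,\varepsilon',\varepsilon'',\varepsilon'''$ is a frame of $W$. Pairing $\varepsilon^{(4)}$ with its members gives (2), with
$$a=\sigma_{23},\qquad b=\sigma_{43}-a^2 . \tag{10}$$

**The formulas.** Put $w=\varepsilon\wedge\varepsilon'$ and $v=2\varepsilon'\wedge\varepsilon'''$. By (2),
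$$w'''=v+(aw)',\qquad v''=av-4bw'-2b'w .$$
Eliminating $v$ gives
$$w^{(5)}=(aw)'''+aw'''-a(aw)'-4bw'-2b'w . \tag{11}$$
Moreover, $w\wedge w^{(j)}=0$ for $j\le3$, while $w\wedge w^{(4)}=2\,\varepsilon\wedge\varepsilon'\wedge\varepsilon''\wedge\varepsilon'''$. The last expression is nonzero, and is constant in $t$ by (2). Since $\Delta(s,t)=w(s)\wedge w(t)$, we can choose the volume form so that $F(t,t)\equiv1$. Thus $\mathcal R=N$ and $L_0=0$.

The function $\Delta(0,t)=t^4(1+x_1t+x_2t^2+\cdots)$ satisfies (11). Comparing the coefficients of $1,t,t^2,t^3$ gives
$$x_1=0,\qquad720x_2=48a,\qquad2520x_3=84a',$$
$$6720x_4=72a''+240ax_2-4a^2-16b,$$
with the right sides evaluated at $0$. On the other hand,
$$\log F(0,t)=L_2(t/2)\,t^2+L_4(t/2)\,t^4+O(t^6).$$
Since the origin of $t$ is arbitrary, it follows that
$$L_2=\frac a{15},\qquad L_4=x_4-\frac{x_2^2}2-\frac{L_2''}8=\frac{a''-b}{420}-\frac{11a^2}{25200}.$$
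Substituting in (5) with $k=4$ gives (3).

**Polynomiality.** By (9) and (10), the functions $a,b$ and all their derivatives along $h$ lie in $\mathcal O$ for both charts. On a fibre, each is thus a polynomial divided by a power of $u_4$, and also a polynomial divided by a power of $u_5$. So each is a polynomial. By (3), so are $\rho$, $A$ and $C$.

Finally, the linear isomorphism $\lambda\mapsto u_4X_2-u_5X_1$ from $(D^2)^\perp(q)$ to $D(q)$ carries $A$ to a quartic on $D(q)$. A change of basis multiplies this map by $d^2$ and $A$ by $d^8$, so the quartic is unchanged. ∎

## 5. Proof of (c)

Now $m\ge3$.

### An example

On $\mathbb R^n$ with coordinates $(x,y,z_0,\dots,z_m)$, take
$$X_1=\partial_y,\qquad X_2=\partial_x+\alpha\cdot\partial_z,\qquad \alpha=\Big(\frac{y^2}2,\ y,\ xy,\ \dots,\ x^{m-2}y,\ x^my+\frac{mxy^2}2\Big).$$
Then $X_3=\alpha_y\cdot\partial_z$ and $X_4=\alpha_{yy}\cdot\partial_z$. The covectors in $(D^2)^\perp$ are
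$$\lambda=\xi\cdot(dz-\alpha\,dx)\qquad\text{with}\qquad\xi\cdot\alpha_y=0 .$$
Where $u_4=\xi_0+mx\xi_m$ is nonzero, the constraint determines $y$, so $(x,z,\xi)$ are coordinates on $N$. As $X_1,X_2$ commute with the $\partial_{z_i}$, the vector $\xi$ is constant along $h$. In these coordinates, therefore, $h=u_4(\partial_x+\alpha\cdot\partial_z)$.

Let $\lambda_r$ be the covector $dz_0-r\,dz_{m-1}$ at the origin. It lies in $N$ because $m\ge3$. Along its orbit,
$$u_4=1,\qquad x=t,\qquad y=rx^{m-2},\qquad \alpha_y=(y,f(x)),$$
where
$$f(x)=(1,\ x,\ \dots,\ x^{m-2},\ x^m+mr\,x^{m-1}). \tag{12}$$

Modulo $h$, represent tangent vectors by $(\delta\xi,\delta z)$ with $\delta x=0$. Then $\pi_*^{-1}(D)$ is given by $\delta z=0$. Linearizing the constraint gives $\delta y=-\alpha_y\cdot\delta\xi$. So the linearized flow is
$$\delta\xi'=0,\qquad\delta z'=-\alpha_y\,(\alpha_y\cdot\delta\xi).$$
To pass to $W$, use $e$ to set $\delta\xi_0=0$, and use $\theta=\xi\cdot\delta z=0$ to eliminate $\delta z_0$. The remaining components satisfy $\delta z'=-ff^T\delta\xi$.

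The subspace $\Lambda(t)$ consists of the initial data of the solutions with $\delta z(t)=0$. It is therefore the graph of $\int_0^tff^T\,dx$. Hence $\Delta$ is the Gram determinant (4) of the polynomials (12).

Let $P_j$ be the monic Legendre polynomials of the interval $[s,t]$. We use three classical facts about them:
$$\deg\big(P_j-(x-c)^j\big)\le j-2,\qquad\|P_j\|^2=\mathrm{const}\cdot\tau^{2j+1},\qquad\frac{\|P_m\|^2}{\|P_{m-1}\|^2}=\frac{m^2\tau^2}{4\nu},$$
where $\nu=4m^2-1=4k-1$. Modulo polynomials of degree at most $m-2$, the last entry of (12) is $P_m+m(c+r)P_{m-1}$. By orthogonality,
$$\Delta=\Big(\|P_m\|^2+m^2(c+r)^2\|P_{m-1}\|^2\Big)\prod_{j=0}^{m-2}\|P_j\|^2 .$$
Up to a positive constant, therefore,
$$F=(c+r)^2+\frac{\tau^2}{4\nu}. \tag{13}$$
So $\lambda_r\in\mathcal R$ for $r\ne0$. Writing $R=c+r$, we have
$$L_0=2\log|R|,\qquad L_2=\frac1{4\nu R^2},\qquad L_4=-\frac1{32\nu^2R^4}.$$
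Now (5) gives $\rho=-2k/(\nu R^2)$ and $\gamma=3k/(2\nu^2R^4)$. At $c=0$ it gives
$$A(\lambda_r)=\frac{\kappa}{r^4},\qquad\kappa=\frac{6k(k-1)}{5(4k-1)^2}>0 . \tag{14}$$

### From the example to generic germs

Keep the coordinates, with $q=0$. Any germ whose plane at $0$ projects onto the $(x,y)$-plane has a unique basis
$$X_1=\partial_y+\beta\cdot\partial_z,\qquad X_2=\partial_x+\alpha\cdot\partial_z,$$
where $\alpha,\beta$ are now arbitrary vector functions of $(x,y,z)$. Let $j$ be the jet of $(\alpha,\beta)$ at $0$, of a sufficiently large fixed order. These jets form a dense Zariski open affine chart in the space of jets of distributions.

Apply §3 to the fields $X_1,\dots,X_4,\partial_{z_2},\dots,\partial_{z_m}$. Their determinant $\omega(j)$ at $0$ is a polynomial in $j$. It is nonzero in the example, where $X_3(0)=\partial_{z_1}$ and $X_4(0)=\partial_{z_0}$. By Cramer's rule, the structure functions and their derivatives at $0$ are polynomials in $j$ and $1/\omega$.

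Let $p(r)$ be the point of the fibre with $p_1=1$, $p_{m-1}=-r$ and all other coordinates zero. In the example, $p(r)=\lambda_r$. By (8), the fifth difference
$$T(j)=\sum_{i=0}^5(-1)^i\binom5iA\big(p(i+1)\big)$$
is a rational function of $j$. It is regular where $\omega$ and $Q(p(1)),\dots,Q(p(6))$ are nonzero. The example satisfies these conditions, and by (14) it has
$$T=\kappa\Big(1-\frac5{2^4}+\frac{10}{3^4}-\frac{10}{4^4}+\frac5{5^4}-\frac1{6^4}\Big)>0 .$$
So these conditions, together with $T\ne0$, define a nonempty Zariski open set of jets.

Take any germ with jet in this set. Then $p(1)\in\mathcal R_0$, so $\mathcal R_0\neq\emptyset$. If $A$ were a polynomial, homogeneity would force its degree to be at most 4. Its fifth difference along the line $p(r)$ would then vanish, contradicting $T\neq0$. ∎

## 6. Remark on the original argument for (c)

The argument in [Z1, §4] finds poles of $A$ at points where the weight jumps from $k$ to exactly $k+1$. Such points do not exist on these Jacobi curves. Indeed, with $\Delta$ as in (4), the proof of Lemma 2 shows that $F$ is symmetric and that $F(t,t)\ge0$. Hence $dF=0$ wherever $F(t,t)=0$, and the weight there is at least $k+2$.

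Concretely, consider the curve with $S'=ff^T$ and $f$ as in (12). At $t=-r$ it satisfies the dimension conditions that [Z1, Proposition 4.1] equates with a jump by one. By (13), its weight there is $k+2$. The pole of $A$ does have order four, as asserted in [Z1], but its leading coefficient is $\kappa$ rather than $3(k-1)/(80k)$.
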